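# Branching Brownian motion with selection or coalescence: a short proof of the large deviation bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derrida and Shi studied the large deviations of the rightmost particle in three branching systems where particles are removed: the $L$-BBM, the $N$-BBM and the coalescing branching random walk. They showed that a large deviation function exists, and bounded its distance to that of the system without removal. We give a short proof of these results. The three bounds follow from one explicit submartingale, with no spinal decomposition and no second moment computation. For the $N$-BBM, the same submartingale gives the improved exponent of Aïdékon, Hu and Shi.

## 1 Introduction

In a branching Brownian motion (BBM), particles diffuse independently with variance $\sigma^2$ per unit time and split in two at rate $1$. Start with one particle at the origin, and let $X_{\max}(t)$ be the position of the rightmost particle. This position travels at velocity $v_c=\sqrt2\,\sigma$ [4]. Larger velocities are exponentially unlikely [7]: for $v>v_c$, the large deviation function

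$$\psi(v)=-\lim_{t\to\infty}\frac1t\ln \mathbf P\big(X_{\max}(t)\ge vt\big) \tag{1.1}$$

equals $\psi_{\rm BBM}(v)=v^2/v_c^2-1$.

Rules which limit the population make such deviations more costly. Derrida and Shi [8] bounded the extra cost in three models connected with noisy travelling waves [5, 9]. Below, $\Delta\lesssim\varepsilon^{\gamma}$ means that $\Delta=O(\varepsilon^{\gamma'})$ as $\varepsilon\to0$ for every $\gamma'<\gamma$, where $\varepsilon$ is $e^{-L/\sigma}$, $1/N$ or $\mu$.

1. **The $L$-BBM.** A particle of the BBM is deleted as soon as it is a distance $L$ behind the rightmost surviving particle. The bound is

$$0\le\psi_{\rm LBBM}(v)-\psi_{\rm BBM}(v)\lesssim e^{-\alpha(v)L/\sigma},\qquad
\alpha(v)=\begin{cases}\dfrac{2\sqrt2\,(v-v_c)}{v_c}, & v_c<v\le\frac32v_c,\\[2mm] \dfrac{v+\sqrt{v^2-2v_c^2}}{\sqrt2\,v_c}, & v>\frac32v_c.\end{cases}\tag{1.2}$$

2. **The $N$-BBM.** Whenever a branching brings the population to $N+1$, the leftmost particle is deleted. The bound is

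$$0\le\psi_{\rm NBBM}(v)-\psi_{\rm BBM}(v)\lesssim N^{-\beta(v)},\qquad \beta(v)=\frac{v^2}{v_c^2}-1. \tag{1.3}$$

   This is the exponent of [8] for $v\le\sqrt2\,v_c$. For larger $v$, the exponent in [8] is the smaller number $v^2/(2v_c^2)$. The stronger form (1.3) was obtained by Aïdékon, Hu and Shi [1], who combined [8] with a large deviation theorem for the level sets of the BBM.

3. **The CBRW (coalescing branching random walk).** Particles on $\sigma\mathbb Z$ jump by $z$ at rate $\rho(z)$ and split in two at rate $r>0$. Each pair on the same site merges at rate $\mu$. The basic case is $\rho(\pm\sigma)=1/2$. We allow any $\rho$ which charges some $z>0$ and satisfies $\sum_z\rho(z)e^{\lambda z}<\infty$ for all real $\lambda$.

   Put $g(\lambda)=\sum_z\rho(z)(e^{\lambda z}-1)$, and let $f$ be its Legendre transform. Without coalescence the large deviation function is $\psi_{\rm BRW}(v)=f(v)-r$ for $v>v_c$, where $v_c$ now denotes the largest root of $f=r$.

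   The function $(g(\lambda)+r)/\lambda$ decreases from $+\infty$ on $(0,f'(v_c))$ and increases afterwards, since its derivative has the sign of $f(g'(\lambda))-r$. So for $v>v_c$ and $\lambda_0=f'(v)$, there is a unique $\lambda_1\in(0,\lambda_0)$ with

$$\frac{g(\lambda_1)+r}{\lambda_1}=\frac{g(\lambda_0)+r}{\lambda_0}. \tag{1.4}$$

   In the notation of [8], $\lambda_1=f'(y)$. The bound is

$$0\le\psi_{\rm CBRW}(v)-\psi_{\rm BRW}(v)\lesssim\mu^{\gamma(v)},\qquad\gamma(v)=\min\Big\{\frac{\lambda_0}{\lambda_1}-1,\ 1\Big\}. \tag{1.5}$$

**Theorem.** *In each of the three models, started from one particle at the origin, the limit (1.1) exists and is finite for every real $v$ and every $L>0$, $N\ge1$ or $\mu>0$. For $v>v_c$, the bounds (1.2), (1.3) and (1.5) hold.*

The proof of the bounds in [8] follows a fast particle through a spinal decomposition. It estimates, model by model, the chance that a subtree kills this particle, and ends with a truncated second moment. We work instead with the Laplace transform of $X_{\max}(t)$, which one drift inequality controls in all three models. Apart from Itô's formula and basic martingale theory, the only result we quote is Cramér's theorem.

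Several ingredients are borrowed. Exponential sums over particles and their fractional moments are classical tools [3, 13, 12]. Applying Cramér's theorem to a restarted process goes back to Hammersley [11]. The coupling for the $N$-BBM is the usual one [2, 10, 8]. The idea of bringing the $L$-BBM back to a single particle, through population sizes each a power of the previous one, comes from [8] and Pain [14]; we replace their estimates by a Lyapunov function. The test functions (3.2) and (4.1) are, to our knowledge, new in this problem.

Section 2 reduces the three bounds to one proposition. Section 3 proves that the limit (1.1) exists, and Section 4 proves the proposition.

## 2 The physical picture

Each model is obtained by deleting particles from a *free system*, the BBM or the branching random walk. In the CBRW, a merger deletes one of the two particles, chosen at random. For the Brownian models we rescale space so that $\sigma=1$, and we put $r=1$ and $g(\lambda)=\lambda^2/2$.

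For a configuration $x=(x_1,\dots,x_{\mathcal N})$, write

$$Y_\lambda=\sum_i e^{\lambda x_i},\qquad \kappa(\lambda)=g(\lambda)+r .$$

The generator $\mathcal A$ of the free system satisfies $\mathcal AY_\lambda=\kappa(\lambda)Y_\lambda$, and in that system $Y_\lambda$ has mean $e^{t\kappa(\lambda)}$ at time $t$. Hence, in all three models,

$$\mathbf E\,e^{\lambda X_{\max}(t)}\le e^{t\kappa(\lambda)}. \tag{2.1}$$

For $v>v_c$, let $\lambda_0>0$ solve $\kappa'(\lambda_0)=v$. Then $\psi_0(v)=\lambda_0v-\kappa(\lambda_0)$ is $\psi_{\rm BBM}(v)$ or $\psi_{\rm BRW}(v)$.

Fix $\theta>0$. We measure the danger to particle $i$ by the single number

$$S_i=\sum_j e^{\theta(x_j-x_i)} .$$

We shall use the three deletion rules only through the following facts.

- In the $L$-BBM, particle $i$ is deleted only when $S_i\ge K:=e^{\theta L}$.
- In the $N$-BBM, particle $i$ is deleted only when $S_i\ge K:=N$.
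- In the CBRW, particle $i$ is deleted at rate at most $S_i/K$, where $K:=1/\mu$.

In the picture of [8], $\psi-\psi_0$ is governed by the rate at which a particle of velocity $v$ is killed by the subtrees born along its path. Suppose such a particle has moved by $z$ since the birth of a subtree of age $s$. The subtree then contributes about $e^{s\kappa(\theta)-\theta z}$ to $S_i$. The $p$-th moment of this quantity decays with $s$ when

$$\kappa(\lambda_0-p\theta)+p\,\kappa(\theta)<\kappa(\lambda_0). \tag{2.2}$$

One therefore expects a killing rate $O(K^{-p})$. This heuristic plays no role in the proof, but it explains the following statement.

**Proposition 1.** *Let $v>v_c$, and let $\theta,p>0$ satisfy (2.2). Assume one of the following:*

- *(a) $p\le1$ and $\lambda_0-p\theta>0$;*
- *(b) the motion is Brownian and $\lambda_0-p\theta>\theta$.*

*Then $0\le\psi(v)-\psi_0(v)=O(K^{-p})$ as $K\to\infty$.*

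The bounds of the theorem follow by choosing $\theta$ and $p$.

### 2.1 The $L$-BBM

For Brownian motion, $\lambda_0=v$ and (2.2) reads

$$v>\frac1\theta+\frac{(1+p)\,\theta}{2}. \tag{2.3}$$

When $p\le1$, this implies $v>p\theta$, so (a) holds. Here $K^{-p}=e^{-p\theta L}$.

- If $\sqrt2<v\le3/\sqrt2$, take $\theta=\sqrt2$. Then (2.3) holds for all $p<\sqrt2\,(v-\sqrt2)$, and this upper limit is at most $1$. So $p\theta$ can approach $2(v-\sqrt2)=\alpha(v)$.
- If $v>3/\sqrt2$, take $\theta=\frac12(v+\sqrt{v^2-4})$, so that $v=\theta+1/\theta$. Then (2.3) holds for all $p<1$, and $p\theta$ can approach $\theta=\alpha(v)$.

This gives (1.2).

### 2.2 The $N$-BBM

Take $\theta=2/v$. For every $p<v^2/2-1$, both (2.3) and $v-p\theta>\theta$ hold. Case (b) gives (1.3).

### 2.3 The CBRW

Take $\theta=\lambda_1$. The left side of (2.2) is strictly convex in $p$. It equals $\kappa(\lambda_0)$ at $p=0$ and, by (1.4), at $p=\lambda_0/\lambda_1-1$. So (2.2) and (a) hold for all $0<p<\gamma(v)$, which gives (1.5).

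## 3 Proof: Existence of the large deviation function

Fix the model, its parameter and a real number $v$, and put $\xi_t=X_{\max}(t)-vt$. We write $\mathbf P_x$ for the law of the system started from a configuration $x$. Without a subscript, the system starts from one particle at the origin.

**Lemma 2.** *There are $b\ge0$ and $c>0$ such that, for every configuration $x$ of the model with rightmost particle at $0$,*

$$\mathbf P_x(\xi_{b+t}\ge y)\ge c\,\mathbf P(\xi_t\ge y)\qquad\text{for all } t\ge0,\ y\in\mathbb R. \tag{3.1}$$

We prove this for each model in turn, and then deduce the existence of the limit.

### 3.1 The $L$-BBM

Let $\tau(n)$ be the first time at which there are at most $n$ particles.

**Lemma 3.** *For every configuration $x$ of the $L$-BBM, $\mathbf E_x\,\tau(2e^{8L})\le1+32L$.*

*Proof.* For $q\ge2$, consider

$$H=\frac1q\ln Y_q-\frac1{4q}\ln Y_{4q}. \tag{3.2}$$

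Comparing the $\ell^q$, $\ell^{4q}$ and $\ell^\infty$ norms of $(e^{x_i})_i$ gives $0\le H\le q^{-1}\ln\mathcal N$. Put $w_i(q)=e^{qx_i}/Y_q$.

A deleted particle $i$ is a leftmost one, so $w_i(q)\ge w_i(4q)$. Its deletion therefore changes $H$ by

$$\frac1q\ln\big(1-w_i(q)\big)-\frac1{4q}\ln\big(1-w_i(4q)\big)\le0 .$$

For the free dynamics, direct computation gives

$$\mathcal A\Big(\frac1q\ln Y_q\Big)=\frac q2\Big(1-\sum_iw_i(q)^2\Big)+\frac1q\sum_i\ln\big(1+w_i(q)\big)\le\frac q2+\frac1q .$$

While $\mathcal N>2e^{4qL}$, every $w_i(4q)$ is at most $e^{4qL}/\mathcal N<1/2$. The same formula with $4q$ in place of $q$ then gives $\mathcal A(\frac1{4q}\ln Y_{4q})\ge q$. Hence $\mathcal AH\le-q/2+1/q\le-q/4$.

It follows that $H+qt/4$, stopped at $\tau(2e^{4qL})$, is a nonnegative local supermartingale. Therefore

$$\mathbf E_x\,\tau(2e^{4qL})\le\frac{4H(x)}q\le\frac{4\ln\mathcal N(0)}{q^2}.$$

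Take $q=2^k$ and $n_k=2\exp(2^{k+2}L)$ for $k\ge1$. The mean time needed to go from at most $n_{k+1}$ particles to at most $n_k$ is bounded by $4^{1-k}\ln n_{k+1}$. By the strong Markov property,

$$\mathbf E_x\,\tau(n_1)\le\sum_{k\ge1}4^{1-k}\ln n_{k+1}=\tfrac43\ln2+32L. \qquad\square$$

*Proof of Lemma 2 for the $L$-BBM.* Let $\tau=\tau(2e^{8L})$, $t_0=2(1+32L)$ and $b=t_0+1$. By Lemma 3, $\mathbf P_x(\tau\le t_0)\ge1/2$.

Tag the initial rightmost particle. Pass the tag to one child at each branching, and to the current rightmost particle if its bearer is deleted. The tag moves as a Brownian motion plus jumps to the right. So there is $D>0$, depending only on $t_0$, such that $X_{\max}\ge-D$ throughout $[0,t_0]$ with probability at least $3/4$. Thus

$$\mathbf P_x\big(\tau\le t_0,\ X_{\max}(\tau)\ge-D\big)\ge1/4 .$$

On this event, call the rightmost particle at time $\tau$ the leader, and put $V=D+|v|b+2L$. Impose the following on the free evolution of the particles present at time $\tau$, for all elapsed times $s\in[0,b]$:

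- none of them branches;
- the displacement of the leader stays within $L/4$ of $Vs$;
- all other displacements stay within $L/4$ of $0$.

There are at most $2e^{8L}$ particles, so the conditional probability of this is bounded below by a positive constant depending only on $L$ and $v$.

The leader is then never more than $L/2$ behind another particle, so it survives. At time $b$ the elapsed time is at least $1$. The leader is then at least $V-L/2>L$ ahead of all the others, which have therefore been deleted. Its position is at least $-D+V-L/4\ge vb$.

So, with probability at least some $c>0$ independent of $x$, the system at time $b$ is a single particle in $[vb,\infty)$. The Markov property gives (3.1). $\square$

### 3.2 The $N$-BBM

Here $b=0$ and $c=1$. Say that $x$ dominates $x'$ if the particles of $x'$ can be matched to distinct particles of $x$ lying weakly to their right. Equivalently, the matching by rank from the right has this property. Initially, $x$ dominates the single particle at $0$.

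Give matched particles the same Brownian increments and branching clocks, until the next branching in either system. Motion and branching preserve domination. So does keeping the $N$ rightmost particles of each system, by the description in terms of ranks. Match again and repeat. Domination then holds at all times, which proves (3.1). $\square$

### 3.3 The CBRW

Again $b=0$ and $c=1$. Mark one particle at $0$ and all its descendants. When a marked particle merges with an unmarked one, let the result be marked. The marked particles form a CBRW started from one particle at the origin, and they are part of the whole system. This proves (3.1). $\square$

### 3.4 The limit for the three models

We use Cramér's theorem in the following form [6]. If $\zeta_1,\zeta_2,\dots$ are i.i.d. real random variables, then

$$\lim_{k\to\infty}\frac1k\ln\mathbf P(\zeta_1+\dots+\zeta_k\ge0)=\inf_{\lambda\ge0}\ln\mathbf E\,e^{\lambda\zeta_1}.$$

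Put $m(t)=\inf_{\lambda\ge0}\mathbf E\,e^{\lambda\xi_t}$, so that $\mathbf P(\xi_t\ge0)\le m(t)\le1$. By asking the initial particle not to branch, we also see that $\mathbf P(\xi_s\ge0)$ is bounded away from $0$ for $s$ in any compact subset of $(0,\infty)$.

Fix $T>0$. The Markov property at time $T$, translation invariance and Lemma 2 give

$$\mathbf P(\xi_{T+b+t}\ge y)\ge c\,\mathbf P(\xi_T+\xi'_t\ge y),$$

where $\xi'$ is an independent copy of $\xi$. Write a large time as $t=k(T+b)+s$ with $1\le s<T+b+1$, and iterate. With $\zeta_1,\zeta_2,\dots$ independent copies of $\xi_T$, we get

$$\mathbf P(\xi_t\ge0)\ge c^k\,\mathbf P(\zeta_1+\dots+\zeta_k\ge0)\,\mathbf P(\xi_s\ge0).$$

By Cramér's theorem,

$$\liminf_{t\to\infty}\frac1t\ln\mathbf P(\xi_t\ge0)\ge\frac{\ln c+\ln m(T)}{T+b}>-\infty .$$

Take the upper limit as $T\to\infty$, and compare with $\mathbf P(\xi_t\ge0)\le m(t)$. This shows that $t^{-1}\ln\mathbf P(\xi_t\ge0)$ and $t^{-1}\ln m(t)$ converge to the same finite limit. Hence (1.1) exists, and

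$$\psi(v)=-\lim_{t\to\infty}\Big(\inf_{\lambda\ge0}h_t(\lambda)\Big),\qquad h_t(\lambda)=\frac1t\ln\mathbf E\,e^{\lambda\xi_t}. \tag{3.3}$$

## 4 Proof: Bounds for the large deviation function

### 4.1 General strategy

We now prove Proposition 1. By (3.3), it is enough to show that (2.1) is nearly sharp for $\lambda$ close to $\lambda_0$. Deletions lower $Y_\lambda$, so we subtract from it a term which compensates for them.

Write $a=\lambda-p\theta$. Choose $\eta>0$ and a compact interval $I$, with $\lambda_0$ in its interior, such that for all $\lambda\in I$,

$$a>0,\qquad\kappa(a)+p\,\kappa(\theta)\le\kappa(\lambda)-3\eta,\qquad\text{and}\quad a\ge\theta\ \text{ if }p>1 .$$

This is possible by continuity. The constants below depend neither on $\lambda\in I$, nor on $K$, nor on the configuration.

Set $R=K$ for the Brownian models and $R=\eta K$ for the CBRW, and let $\delta=R^{-p}$. Define

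$$G=Y_aY_\theta^{\,p}=\sum_ie^{\lambda x_i}S_i^{\,p},\qquad F=Y_\lambda-\delta G=\sum_ie^{\lambda x_i}\Big(1-\Big(\frac{S_i}R\Big)^p\Big). \tag{4.1}$$

The function $F$ has two useful properties. First, deleting particle $i$ removes its term and lowers every other $S_j$. So the change in $F$ is at least

$$e^{\lambda x_i}\big((S_i/R)^p-1\big), \tag{4.2}$$

which is nonnegative when $S_i\ge R$. Second, the $k$-th particle from the right has $S_i\ge k$, so fewer than $R$ terms of $F$ are positive. Hence

$$F\le R\,e^{\lambda X_{\max}}. \tag{4.3}$$

### 4.2 Drift computation for the free system

**Lemma 4.** *There is $C>0$ such that $\mathcal AG\le(\kappa(\lambda)-2\eta)\,G+C\,Y_\lambda$ for all $\lambda\in I$.*

*Proof.* Put $u_i=e^{ax_i}/Y_a$ and $w_i=e^{\theta x_i}/Y_\theta$. Each family sums to $1$.

A branching or a jump of particle $i$ multiplies $G$ by $(1+Au_i)(1+Bw_i)^p$. Here $(A,B)=(1,1)$ for a branching, and $(A,B)=(e^{az}-1,\ e^{\theta z}-1)$ for a jump by $z$. If $p\le1$, concavity bounds this factor by

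$$(1+Au_i)(1+pBw_i)=1+Au_i+pBw_i+pAB\,u_iw_i .$$

If $p>1$, the motion is Brownian and only branchings occur. Taylor's formula then gives the same bound up to a constant times $w_i^2$. Finally, the diffusion of particle $i$ contributes

$$\frac1{2G}\frac{\partial^2G}{\partial x_i^2}=\frac{a^2}2u_i+\frac{p\theta^2}2w_i+pa\theta\,u_iw_i+\frac{p(p-1)\theta^2}2w_i^2 .$$

Now sum over particles and events, with their rates. The linear terms add up to $\kappa(a)+p\kappa(\theta)$. The coefficient of $\sum_iu_iw_i$ is bounded on $I$; for the jumps, note that $\sum_z\rho(z)AB=g(a+\theta)-g(a)-g(\theta)$.

The terms in $w_i^2$ can be positive only if $p>1$. In that case $a\ge\theta$, and the convexity of $\lambda\mapsto\ln Y_\lambda$ gives

$$\sum_iw_i^2=\frac{Y_{2\theta}}{Y_\theta^2}\le\frac{Y_{a+\theta}}{Y_aY_\theta}=\sum_iu_iw_i .$$

So in every case there is a constant $C_1$ such that

$$\mathcal AG\le\Big(\kappa(\lambda)-3\eta+C_1\sum_iu_iw_i\Big)G .$$

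Choose $C$ with $C_1w\le\eta+Cw^p$ for all $w\in[0,1]$. Since $\sum_iu_i=1$ and $G\,u_iw_i^p=e^{\lambda x_i}$, the lemma follows. $\square$

### 4.3 The submartingale for the three models

In the $L$-BBM and the $N$-BBM, deletions never decrease $F$, by (4.2). In the CBRW we have $p\le1$, and (4.2) shows that deletions lower the drift of $F$ by at most

$$\sum_{i:\,S_i<R}\frac{S_i}K\,e^{\lambda x_i}\le\frac RK\sum_i\Big(\frac{S_i}R\Big)^pe^{\lambda x_i}=\eta\,\delta G .$$

Take $K$ so large that $\delta\le1/2$ and $C\delta\le\eta$. By Itô's formula and Lemma 4, in each model $F$ is the sum of a local martingale, a nondecreasing process, and the time integral of

$$\mathcal AF-\eta\,\delta G\ \ge\ \big(\kappa(\lambda)-C\delta\big)Y_\lambda-\big(\kappa(\lambda)-\eta\big)\delta G\ \ge\ \big(\kappa(\lambda)-C\delta\big)F .$$

Therefore $e^{-(\kappa(\lambda)-C\delta)t}F(t)$ is a local submartingale, started at $1-\delta\ge1/2$.

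On $[0,t]$, $F$ is bounded above by the supremum of $Y_\lambda$ in the free system. Summing over ancestral paths bounds the mean of this supremum by $e^{rt}\,\mathbf E\sup_{s\le t}e^{\lambda X(s)}$, where $X$ is the motion of one particle. This is finite by Doob's inequality. Fatou's lemma thus removes the localization, and (4.3) gives

$$\mathbf E\,e^{\lambda X_{\max}(t)}\ \ge\ \frac{\mathbf E F(t)}R\ \ge\ \frac1{2R}\,e^{(\kappa(\lambda)-C\delta)t}\qquad(\lambda\in I). \tag{4.4}$$

### 4.4 From the Laplace transform to the large deviation function

The function $h(\lambda)=\kappa(\lambda)-\lambda v$ is strictly convex, with minimum $h(\lambda_0)=-\psi_0(v)$. By (2.1) and (4.4),

$$h_t\le h\quad\text{on }[0,\infty),\qquad h_t\ge h-C\delta-\frac{\ln(2R)}t\quad\text{on }I .$$

The first inequality and (3.3) give $\psi(v)\ge\psi_0(v)$, for every value of the parameter.

Now take $K$ so large that $h-C\delta>h(\lambda_0)$ at both endpoints of $I$. For large $t$, the convex function $h_t$ is then larger at both endpoints than at $\lambda_0$. Its infimum over $[0,\infty)$ is therefore attained in $I$, and is at least $h(\lambda_0)-C\delta-\ln(2R)/t$. By (3.3),

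$$\psi(v)\le\psi_0(v)+C\delta .$$

Since $\delta$ is a constant multiple of $K^{-p}$, this proves Proposition 1 and, with Section 2, the theorem. $\square$

## 5 Conclusion

The three bounds have a common source. A particle is at risk only when $S_i$ is large, and the function $F$ gives such a particle a negative weight in advance. The exponents $\alpha$, $\beta$ and $\gamma$ are then read off from the single condition (2.2). The changes of regime in $\alpha$ and $\gamma$ occur where the constraint $p\le1$ becomes active. For the $N$-BBM, case (b) removes this constraint, and (1.3) has only one regime.

As in [8] and [1], the estimates are upper bounds on $\psi-\psi_0$. Matching lower bounds are not addressed here.

## References

1. E. Aïdékon, Y. Hu, Z. Shi, Large deviations for level sets of branching Brownian motion and Gaussian free fields, arXiv:1710.00348.
2. J. Bérard, J.-B. Gouéré, Brunet–Derrida behavior of branching-selection particle systems on the line, *Comm. Math. Phys.* 298 (2010).
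3. J. D. Biggins, Martingale convergence in the branching random walk, *J. Appl. Probab.* 14 (1977).
4. M. Bramson, Maximal displacement of branching Brownian motion, *Comm. Pure Appl. Math.* 31 (1978).
5. É. Brunet, B. Derrida, A. H. Mueller, S. Munier, Phenomenological theory giving the full statistics of the position of fluctuating pulled fronts, *Phys. Rev. E* 73 (2006).
6. R. Cerf, P. Petit, A short proof of Cramér's theorem in $\mathbb R$, *Amer. Math. Monthly* 118 (2011).
7. B. Chauvin, A. Rouault, KPP equation and supercritical branching Brownian motion in the subcritical speed area. Application to spatial trees, *Probab. Theory Related Fields* 80 (1988).
8. B. Derrida, Z. Shi, Large deviations for the branching Brownian motion in presence of selection or coalescence, *J. Stat. Phys.* 163 (2016), arXiv:1601.04652.
9. C. R. Doering, C. Mueller, P. Smereka, Interacting particles, the stochastic Fisher–Kolmogorov–Petrovsky–Piscounov equation, and duality, *Physica A* 325 (2003).
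10. R. Durrett, D. Remenik, Brunet–Derrida particle systems, free boundary problems and Wiener–Hopf equations, *Ann. Probab.* 39 (2011).
11. J. M. Hammersley, Postulates for subadditive processes, *Ann. Probab.* 2 (1974).
12. R. Hardy, S. C. Harris, A spine approach to branching diffusions with applications to $L^p$-convergence of martingales, *Séminaire de Probabilités XLII* (2009).
13. J. Neveu, Multiplicative martingales for spatial branching processes, *Seminar on Stochastic Processes 1987*, Birkhäuser (1988).
14. M. Pain, Velocity of the $L$-branching Brownian motion, *Electron. J. Probab.* 21 (2016), arXiv:1510.02683.
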